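\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Alt}{\mathrm{Alt}(5)}
\newcommand{\BS}{\mathrm{BS}(1,2)}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Subgroups that force a non-trivial Poisson boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the problem of embedding an amenable group into a group with the Liouville property. Our main result gives a finitely generated elementary amenable group $\Gamma$ such that, on every countable elementary amenable group containing $\Gamma$, all non-degenerate measures of finite entropy have a non-trivial Poisson boundary. We also show that $\Z/2\Z\wr\Z^3$ has this property among virtually solvable groups, and that $\BS\wr\Z^3$ has it among left-orderable groups.
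\end{abstract}
\maketitle

\section{Introduction}

We study how a subgroup of a countable group $G$ constrains the random walks on $G$. A probability measure $\mu$ on $G$ is \emph{non-degenerate} if every element of $G$ is a product of elements of its support. Such a measure is \emph{Liouville} if the Poisson boundary of $(G,\mu)$ is trivial, that is, if all bounded $\mu$-harmonic functions are constant. We write $C\wr B=\bigoplus_B C\rtimes B$ for the wreath product, and we call a quotient of a subgroup of $G$ a \emph{section} of $G$.

A countable group is amenable exactly when it has a non-degenerate Liouville measure \cite{Fur73,Ros81,KV83}. Asking that this measure be finitely supported, or have finite entropy, gives a stronger property. Kaimanovich and Vershik \cite{KV83} showed that simple random walks on $\Z/2\Z\wr\Z^3$ are not Liouville, and Erschler \cite{Ers04} extended this to all non-degenerate measures of finite entropy.

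Amenability passes to subgroups, and it is a well-known question whether the Liouville property of simple random walks does too (see \cite[Section 1.2]{AAMV16}). A positive answer would imply that no group containing $\Z/2\Z\wr\Z^3$ is Liouville. This leads to the following \emph{embedding problem}, which can be posed in any class of amenable groups.
\begin{quote}
Does every finitely generated group in the class embed into a group in the class that has a non-degenerate Liouville measure of finite entropy?
\end{quote}
Isoperimetric estimates for the subgroup do not decide this, because elementary amenable groups with Liouville simple random walks can have arbitrarily fast growing F\o lner functions \cite{BZ21}. We give a negative answer for elementary amenable groups, for solvable groups, and for amenable left-orderable groups.

The \emph{subexponentially amenable} groups form the smallest class that contains the finitely generated groups of subexponential growth and is closed under subgroups, quotients, extensions and directed unions. It contains all elementary amenable groups. A group is \emph{locally graded} if each of its non-trivial finitely generated subgroups has a non-trivial finite quotient. Our main theorem is the following.

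\begin{thm}\label{thm: main}
There is a finitely generated elementary amenable group $\Gamma$ with the following property. Let $G$ be a countable group that contains $\Gamma$, and suppose that $G$ is elementary amenable or, more generally, subexponentially amenable or locally graded. Then every non-degenerate probability measure of finite entropy on $G$ has a non-trivial Poisson boundary.
\end{thm}

The group $\Gamma$ is explicit (Subsection \ref{subsec: Gamma}). We assume nothing about its position in $G$, and the measure need not be symmetric or satisfy a moment condition. Finite entropy cannot be omitted, by the characterization of amenability recalled above.

The group $\Gamma$ is not solvable. For solvable groups we show that the example of Kaimanovich and Vershik is itself an obstruction, even as a section. Given an infinite finitely generated group $B$, fix a symmetric, finitely supported, non-degenerate probability measure $\nu_B$ on $B$ with $\nu_B(e)\ge 1/2$, and put
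\[
\Gr_n(B)\coloneqq\sum_{j=0}^{n-1}\nu_B^{*j}(e).
\]

\begin{thm}\label{thm: solvable}
Let $G$ be a countable virtually solvable group that has $C\wr B$ as a section, where $C$ is non-trivial and $B$ is infinite and finitely generated. For every non-degenerate probability measure $\mu$ of finite entropy on $G$ there is $c>0$ such that
\[
H(\mu^{*n})\ge \frac{cn}{\Gr_n(B)}\quad\text{for all }n\ge1.
\]
In particular, if $B$ is neither virtually $\Z$ nor virtually $\Z^2$, then the Poisson boundary of $(G,\mu)$ is non-trivial.
\end{thm}

For $B=\Z$, $\Z^2$ and $\Z^3$ the bound has order $\sqrt n$, $n/\log n$ and $n$, respectively. These orders are attained by simple random walks on $\Z/2\Z\wr B$ (see \cite{Ers03}).

Our last result concerns the solvable, left-orderable group $\BS\wr\Z^3$, where $\BS=\langle a,\tau\mid \tau a\tau^{-1}=a^2\rangle$.

\begin{thm}\label{thm: orderable}
Let $G$ be a countable left-orderable group that contains $\BS\wr\Z^3$. Then every non-degenerate probability measure of finite entropy on $G$ has a non-trivial Poisson boundary.
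\end{thm}

The closest earlier work is that of Erschler and Frisch \cite{EF}. They reduce boundary triviality for upper-triangular groups, and more generally for nilpotent-by-abelian groups, to certain metabelian groups called blocks. They prove that an upper-triangular group has no non-degenerate Liouville measure of finite entropy if one of its blocks contains a three-dimensional wreath product. Further linear groups with non-trivial boundary are given by Erschler, Frisch and Rychnovsky \cite{EFR}. In a block, the group that acts on the abelian normal subgroup is abelian. In Theorem \ref{thm: solvable} it can be any virtually solvable group, and in Theorem \ref{thm: main} no abelian normal subgroup is available. Recent sufficient conditions for the Liouville property of extensions can be found in \cite{Gou26}.

We do not settle the embedding problem in the class of all amenable groups, nor the question of inheritance by arbitrary subgroups. Our proof does show that a countable group that contains $\Gamma$ and has a non-degenerate Liouville measure of finite entropy must have a finitely generated simple section containing $\Alt\wr\Z^4$.

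The proofs have two ingredients. The first is a lower bound for the dimension spanned by a random orbit in a linear representation (Proposition \ref{prop: dimension}). It is an analogue, for subspaces, of the fact that a graph with a transient subgraph is transient. It uses Harder--Narasimhan filtrations (see \cite{Cor18}) and a variant of Bartholdi's way of passing from subspaces to functions \cite{Bar08}. The second is a conjugation-invariant random series of subgroups, which supplies the representation when $G$ is not solvable. We construct it by combining the local method of Mal'cev and of Burns and Hale \cite{BH72} with Morris's idea of using an invariant measure on a space of orders \cite{Mor06}.

\subsection{Organization}
Section \ref{sec: groups} contains the construction of $\Gamma$ and the facts about series that we need. In Section \ref{sec: background} we recall the entropy criterion and reduce our theorems to an estimate for products of a special form. The dimension bound is proved in Section \ref{sec: subspaces}, and Theorem \ref{thm: main} in Section \ref{sec: main}. Section \ref{sec: other} is devoted to Theorems \ref{thm: solvable} and \ref{thm: orderable}.

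\section{Wreath powers and series of subgroups}\label{sec: groups}

\subsection{The group $\Gamma$}\label{subsec: Gamma}
Let $\Alt$ act on $\Lambda=\{v\in\Z^5\mid\sum_i v_i=0\}$ by permuting coordinates, and define
\[
Q\coloneqq\Lambda\rtimes\Alt,\qquad A\coloneqq\Alt\wr Q.
\]
Fix a non-trivial element $a\in\bigoplus_Q\Alt\leqslant A$.

\begin{lem}\label{lem: A}
The group $A$ is finitely generated, elementary amenable, perfect and of exponential growth. Every non-trivial normal subgroup of $A$ contains $a$.
\end{lem}
\begin{proof}
Finite generation, elementary amenability and exponential growth are immediate from the definition. The subgroup $[Q,Q]$ contains $\Alt$. It also contains $\sigma(v)-v=e_2-e_3$, where $v=e_1-e_2$ and $\sigma=(2\,3\,4)$, and the conjugates of this vector generate $\Lambda$. Thus $Q$ is perfect, and so is $A$, which is generated by $Q$ and a copy of $\Alt$.

The subgroup $\bigoplus_Q\Alt$ has trivial centralizer in $A$, so a non-trivial normal subgroup $N$ of $A$ meets it non-trivially. Since $\Alt$ is simple and non-abelian, $N$ contains one of the summands. Hence it contains all of them.
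\end{proof}

We now form a wreath power of $A$ in the sense of Hall \cite{Hal62}. Order $\Z^3$ lexicographically, and let $\Omega$ be the set of finitely supported functions $\omega:\Z^3\to A$. For $y\in\Z^3$ put
\[
\Omega_y\coloneqq\{\omega\in\Omega\mid\omega(z)=e\text{ for all }z>y\}.
\]
For $g\in A$, let $g_y$ be the permutation of $\Omega$ that replaces the value $\omega(y)$ by $g\omega(y)$ when $\omega\in\Omega_y$, and fixes all other points. These permutations form a group $A_y\cong A$. The order is translation invariant, so the action of $\Z^3$ on $\Omega$ by translations satisfies $zg_yz^{-1}=g_{y+z}$. We define
\[
\Gamma\coloneqq\langle A_0,\Z^3\rangle\leqslant\mathrm{Sym}(\Omega).
\]

\begin{lem}\label{lem: Gamma}
The group $\Gamma$ is finitely generated and elementary amenable. If $y<z$, then $A_y$ commutes with $a_zA_ya_z^{-1}$.
\end{lem}
\begin{proof}
If $y<z$, the sets $g_z\Omega_y$, $g\in A$, are pairwise disjoint, since $\omega(z)=g$ for $\omega\in g_z\Omega_y$. The group $A_y$ is supported on $\Omega_y$, which gives the last claim. For the same reason, if $y_1<\dots<y_r$, then
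\[
\langle A_{y_1},\dots,A_{y_r}\rangle\cong\langle A_{y_1},\dots,A_{y_{r-1}}\rangle\wr A.
\]
The normal subgroup of $\Gamma$ generated by all the $A_y$ is therefore a directed union of elementary amenable groups, and the quotient by it is abelian.
\end{proof}

The hypotheses on $G$ in Theorem \ref{thm: main} are used only through the following condition.
\begin{equation}\label{eq: star}\tag{$*$}
\parbox{0.82\textwidth}{Every non-trivial finitely generated subgroup of $G$ has a non-trivial quotient that contains no copy of $A$.}
\end{equation}

\begin{lem}\label{lem: star}
Condition \eqref{eq: star} holds if $G$ is locally graded, or if no finitely generated simple section of $G$ contains a copy of $A$. The latter is the case when $G$ is subexponentially amenable.
\end{lem}
\begin{proof}
The first sentence holds because $A$ is infinite and every non-trivial finitely generated group has a simple quotient.

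Consider the class of groups with no finitely generated simple section containing $A$. It contains the groups of subexponential growth, and it is closed under subgroups and quotients. It is closed under directed unions, since a finitely generated section is a quotient of a finitely generated subgroup. It is closed under extensions, since for $N$ normal in $G$ a simple section of $G$ is a section of $N$ or of $G/N$.
\end{proof}

\subsection{Series}
Let $G$ be a countable group. It is convenient to encode a chain of subgroups by a total preorder $\preceq$ on $G$. We write $h\prec g$ when $g\preceq h$ fails.

\begin{defn}
A \emph{series} in $G$ is a total preorder such that, for all $g,h,k\in G$,
\begin{enumerate}
\item[(S1)] $e\prec g$ if $g\ne e$;
\item[(S2)] $hk^{-1}\preceq g$ if $h\preceq g$ and $k\preceq g$;
\item[(S3)] $khk^{-1}\prec g$ if $h\prec g$ and $k\preceq g$.
\end{enumerate}
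\end{defn}

For $g\neq e$, the set $G_{\preceq g}=\{h\mid h\preceq g\}$ is then a subgroup. The set $G_{\prec g}=\{h\mid h\prec g\}$ is the union of a chain of subgroups, and it is normal in $G_{\preceq g}$. We call $G_{\preceq g}/G_{\prec g}$ the \emph{factor of $g$}. Factors are indexed by the equivalence classes of the preorder, so $g$ and $h$ have the same factor exactly when $g\preceq h\preceq g$.

We regard series as points of the compact metrizable space $\{0,1\}^{G\times G}$, on which $G$ acts by conjugation.

\begin{lem}\label{lem: series}
Let $G$ be a countable amenable group.
\begin{enumerate}
\item Suppose that $\Gamma\leqslant G$ and that \eqref{eq: star} holds. Let $T$ be a finite generating set of $A_0$. Then there is a $G$-invariant Borel probability measure on the set of series that satisfy
\begin{enumerate}
\item[(S4)] for every $x\in G$ there is $h\in T$ with $xa_0x^{-1}\prec xhx^{-1}$.
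\end{enumerate}
\item Suppose that every non-trivial finitely generated subgroup of $G$ maps onto $\Z$. Then there is a $G$-invariant Borel probability measure on the set of series all of whose factors are torsion-free abelian.
\end{enumerate}
\end{lem}
\begin{proof}
The factors of a series are torsion-free abelian if and only if
\begin{enumerate}
\item[(S5)] $[h,k]\prec g$ whenever $g\ne e$ and $h,k\preceq g$, and $g\preceq g^j$ for all $g\in G$ and $j\ge1$.
\end{enumerate}
Each instance of (S1)--(S5), and of the axioms of a total preorder, involves finitely many elements of $G$. Thus both sets of series are closed, and they are $G$-invariant. By amenability it suffices to show that they are non-empty. By compactness it suffices to construct, for each finite set $F\subseteq G$ containing $e$, a total preorder on $F$ that satisfies all the instances involving only elements of $F$.

Put $L_0=\langle F\rangle$. As long as $L_i$ is non-trivial, choose a proper normal subgroup $N_i$ of $L_i$ and put $L_{i+1}=\langle F\cap N_i\rangle$. In case (1) we choose $N_i$ so that $L_i/N_i$ contains no copy of $A$, and in case (2) so that $L_i/N_i\cong\Z$. Each $L_i$ is generated by $F\cap L_i$, and
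\begin{equation}\label{eq: local series}
F\cap L_{i+1}=F\cap N_i\subsetneq F\cap L_i.
\end{equation}
Hence the process stops at the trivial group. For $g\in F$ let $d(g)$ be the largest $i$ with $g\in L_i$, and declare $h\preceq g$ if $d(h)\ge d(g)$. Conditions (S1)--(S3), and (S5) in case (2), follow directly from \eqref{eq: local series}.

For (S4), suppose that $F$ contains $xTx^{-1}$ and $xa_0x^{-1}$, and let $i$ be the minimum of $d$ on $xTx^{-1}$. Then $xA_0x^{-1}\leqslant L_i$. This subgroup does not embed in $L_i/N_i$, so Lemma \ref{lem: A} gives $xa_0x^{-1}\in N_i$. Thus $d(xa_0x^{-1})>i$.
\end{proof}

The group $\Gamma$ was designed for the next statement.

\begin{lem}\label{lem: distinct}
Let $\Gamma\leqslant G$, and consider a series in $G$ that satisfies \textup{(S4)}. Then $a_y\prec a_z$ for all $y<z$ in $\Z^3$.
\end{lem}
\begin{proof}
Let $h$ be a $\preceq$-largest element of the generating set $yTy^{-1}$ of $A_y$. By (S4) we have $a_y\prec h$. The group $A_y$ lies in $G_{\preceq h}$ and has a non-trivial image in the factor of $h$.

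Suppose that $a_z\prec h$. Then $a_zA_ya_z^{-1}$ has the same image in this factor as $A_y$. These two groups commute by Lemma \ref{lem: Gamma}, so the image is abelian. This is impossible because $A$ is perfect. Therefore $a_y\prec h\preceq a_z$.
\end{proof}

\subsection{The vector space associated with a series}\label{subsec: graded}
Let $\xi$ be a series in $G$. To each factor $J$ we attach a $\Q$-vector space $E_J$, and to each $g\neq e$ with factor $J$ a non-zero vector $[g]_\xi\in E_J$.
\begin{itemize}
\item If $J$ is torsion-free abelian, then $E_J=J\otimes\Q$ and $[g]_\xi$ is the image of $g$.
\item Otherwise, $E_J=\Q$ and $[g]_\xi=1$.
\end{itemize}
Put $E_\xi=\bigoplus_JE_J$. In both cases
\begin{equation}\label{eq: leading term}
[kgk^{-1}]_\xi=[g]_\xi\quad\text{whenever }k\preceq g.
\end{equation}

Let $E$ be the $\Q$-vector space with basis $\{\delta_g\mid g\ne e\}$, on which $G$ acts by conjugation. The map $\delta_g\mapsto[g]_\xi$ identifies $E_\xi$ with a quotient $E/R_\xi$, and $R_{g\xi}=gR_\xi$. For each $v\in E$ the set $\{\xi\mid v\in R_\xi\}$ is Borel, since it is obtained by countable Boolean operations from sets of the form $\{\xi\mid h\preceq g\}$.

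\section{Background on random walks and entropy}\label{sec: background}

\subsection{The entropy criterion}
For a probability measure $\mu$ on a countable set we write $H(\mu)=-\sum_g\mu(g)\log\mu(g)$, and $H(Z)$ denotes the entropy of the law of a random variable $Z$. We will use the following classical results.

\begin{thm}[\cite{Der80,KV83}]\label{thm: entropy criterion}
A probability measure $\mu$ of finite entropy on a countable group has a trivial Poisson boundary if and only if $H(\mu^{*n})/n\to0$.
\end{thm}

\begin{thm}[\cite{Fur73,KV83}]\label{thm: non-amenable}
On a countable non-amenable group, no non-degenerate probability measure is Liouville.
\end{thm}

\begin{thm}[Varopoulos, see {\cite[Sections 3 and 14]{Woe00}}]\label{thm: Varopoulos}
For every infinite finitely generated group $B$ one has $\Gr_n(B)=O(\sqrt n)$. The sequence $\Gr_n(B)$ is bounded unless $B$ is virtually $\Z$ or virtually $\Z^2$.
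\end{thm}

Throughout the paper, $\eps_1,\eps_2,\dots$ are independent uniform random elements of $\{0,1\}$. If $v_1,\dots,v_n$ are fixed vectors in a vector space, then
\begin{equation}\label{eq: rank}
H\Big(\sum_{i=1}^n\eps_iv_i\Big)\ge\log2\cdot\dim\Span(v_1,\dots,v_n).
\end{equation}
Indeed, choose a basis of the span among the $v_i$ and condition on the other coefficients. The sum then determines the coefficients of the basis vectors.

\subsection{Interleaved products}
Let $\nu$ be a finitely supported probability measure on $G$ and let $a\in G$. Let $s_1,s_2,\dots$ be independent with law $\nu$, and independent of the $\eps_i$. For fixed $x_1,\dots,x_n\in G$ we consider the product
\begin{equation}\label{eq: Z}
Z=x_1s_1a^{\eps_1}\,x_2s_2a^{\eps_2}\cdots x_ns_na^{\eps_n}.
\end{equation}
An estimate that is uniform in the $x_i$ applies to every random walk on $G$. Conditioning arguments of this kind appear in \cite{Ers04} and in the $\Delta$-restriction entropy method of \cite{EF}.

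\begin{lem}\label{lem: interleaving}
Let $(\gamma_n)$ be a positive non-decreasing sequence. Suppose that $H(Z)\ge n/\gamma_n$ for all $n\ge1$ and all $x_1,\dots,x_n\in G$. Then for every non-degenerate $\mu$ of finite entropy there are $\kappa>0$ and $k\ge1$ such that
\[
kH(\mu^{*n})+\log(kn)\ge\kappa n/\gamma_n\quad\text{for all }n\ge1.
\]
\end{lem}
\begin{proof}
Let $\eta$ be the law of $s_1a^{\eps_1}$. For $k$ large enough, the support of $\theta=\frac1k\sum_{j=1}^k\mu^{*j}$ contains that of $\eta$. Hence $\theta=\kappa\eta+(1-\kappa)\theta'$ for some $\kappa\in(0,1)$ and some probability measure $\theta'$.

Sample $n$ increments of law $\theta$ according to this decomposition, and let $N$ be the number of them drawn from $\eta$. Condition on the positions of these $N$ increments and on the values of all the others. Up to a fixed factor on the right, the product then has the form \eqref{eq: Z} with $N$ in place of $n$. Therefore $H(\theta^{*n})\ge\E(N)/\gamma_n=\kappa n/\gamma_n$.

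On the other hand, $\theta^{*n}$ is a convex combination of the measures $\mu^{*j}$ with $1\le j\le kn$. The sequence $H(\mu^{*j})$ is non-decreasing and subadditive, so $H(\theta^{*n})\le kH(\mu^{*n})+\log(kn)$.
\end{proof}

\section{Random subspaces}\label{sec: subspaces}

Our aim is to bound from below the dimension of the span of a random orbit. Counting distinct vectors is not enough. For example, let $\Z^3$ act on $\F_2(X)$ by multiplication by $X$, $1+X$ and $1+X+X^2$. In $n$ steps a simple random walk on the orbit of $1$ visits order $n$ distinct vectors, but the expected dimension of their span is $O(\sqrt n)$.

In this section a \emph{random subspace} of a vector space $E$ is a random variable that takes finitely many values, all of which are finite-dimensional subspaces. The letters $U,W,W'$ denote non-random finite-dimensional subspaces.

\subsection{The Harder--Narasimhan filtration}
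For a random subspace $V$ and $t\in[0,1]$, define
\[
\Phi_V(t,W)\coloneqq\E\dim(V\cap W)-t\dim W,\qquad \Phi_V(t)\coloneqq\max_W\Phi_V(t,W).
\]
The maximizers form the Harder--Narasimhan filtration of the law of $V$. This construction is standard (see \cite{Cor18}), and we include the short proof of what we need.

\begin{lem}\label{lem: HN}
For $t\in(0,1)$, the function $\Phi_V(t,\cdot)$ has a largest maximizer $W_t(V)$. Moreover:
\begin{enumerate}
\item if $V'\subseteq V$ almost surely and $t'\ge t$, then $W_{t'}(V')\subseteq W_t(V)$;
\item $\Phi_V(t)=\int_t^1\dim W_r(V)\,dr$, and $\E\dim V=\int_0^1\dim W_r(V)\,dr$;
\item $\E\dim(V\cap U)\le\int_0^1\dim(U\cap W_r(V))\,dr$ for every $U$.
\end{enumerate}
\end{lem}
\begin{proof}
For $t>0$, intersecting $W$ with the sum of all the values of $V$ strictly increases $\Phi_V(t,W)$, unless $W$ is already contained in this sum. The subspaces of the sum give only finitely many affine functions of $t$. Hence the maximum exists, and $\Phi_V$ is continuous and piecewise affine on $[0,1]$.

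Let $V'\subseteq V$ and $t'\ge t$. Let $W$ maximize $\Phi_V(t,\cdot)$ and let $W'$ maximize $\Phi_{V'}(t',\cdot)$. Inclusion induces an injective map
\[
(V'\cap W')/(V'\cap W'\cap W)\longrightarrow(V\cap(W+W'))/(V\cap W),
\]
and $(W+W')/W\cong W'/(W'\cap W)$. It follows that
\[
\Phi_V(t,W+W')-\Phi_V(t,W)\ge\Phi_{V'}(t',W')-\Phi_{V'}(t',W'\cap W)\ge0.
\]
So $W+W'$ maximizes $\Phi_V(t,\cdot)$. With $V'=V$ and $t'=t$ this gives a largest maximizer, and the general case gives (1).

Wherever $\Phi_V$ is differentiable, its derivative is $-\dim W_t(V)$. Since $\Phi_V(1)=0$ and $\Phi_V(0)=\E\dim V$, we obtain (2). Finally, $W_r(V\cap U)$ lies in $U$ by the first paragraph, and in $W_r(V)$ by (1). Applying (2) to $V\cap U$ gives (3).
\end{proof}

We define
\[
\Psi(V)\coloneqq\int_0^1(1-t)\dim W_t(V)\,dt=\E\dim V-\int_0^1\Phi_V(t)\,dt.
\]
This number depends only on the law of $V$, and it is preserved by linear isomorphisms. By Lemma \ref{lem: HN},
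\begin{equation}\label{eq: Psi monotone}
0\le\Psi(V')\le\Psi(V)\le\E\dim V\quad\text{whenever }V'\subseteq V.
\end{equation}

\subsection{Shadows}
We will show that $\Psi$ is a concave function of the law of $V$, with a gain that can be measured in $\ell^2(B)$. Here $B$ is a countable group.

\begin{defn}
A \emph{shadow} on a vector space $E$ assigns to each finite-dimensional subspace $W$ a function $m_W:B\to[0,1]$, in such a way that $m_0=0$ and
\[
m_{W'}\le m_W,\qquad\sum_{y\in B}\big(m_W(y)-m_{W'}(y)\big)\le\dim(W/W')\qquad\text{whenever }W'\subseteq W.
\]
The \emph{profile} of a random subspace $V$ is the function $u_V\coloneqq\int_0^1m_{W_t(V)}\,dt$.
\end{defn}

The basic example is a version of the construction in \cite{Bar08}.

\begin{lem}\label{lem: standard shadow}
For every field $\Bbbk$, the space $\Bbbk[B]$ has a shadow $m^{\mathrm{st}}$ that commutes with left translations and satisfies $\sum_{y\in\supp f}m^{\mathrm{st}}_W(y)\ge1$ whenever $0\ne f\in W$.
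\end{lem}
\begin{proof}
Label the points of $B$ by independent uniform elements of $[0,1]$. The \emph{leading point} of $f\ne0$ is the point of $\supp f$ with the largest label. By Gaussian elimination, the set of leading points of the non-zero elements of $W$ has exactly $\dim W$ elements. This set increases with $W$, and it meets the support of every non-zero $f\in W$. Let $m^{\mathrm{st}}_W(y)$ be the probability that it contains $y$.
\end{proof}

\begin{lem}\label{lem: profile}
Fix a shadow on a $\Bbbk$-vector space $E$. Every random subspace $V$ satisfies $\|u_V\|_2^2\le\E\dim V$. If a fixed vector $v$ lies in $V$ almost surely, then $u_V\ge m_{\Bbbk v}$.
\end{lem}
\begin{proof}
We have $0\le u_V\le1$, and $\|u_V\|_1\le\int_0^1\dim W_t(V)\,dt=\E\dim V$. This gives the first claim. If $v\in V$ almost surely and $v\notin W$, then $\Phi_V(t,W+\Bbbk v)=\Phi_V(t,W)+1-t$. Hence $v\in W_t(V)$ for all $t\in(0,1)$, which gives the second.
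\end{proof}

The next lemma is the central estimate. It is a form of the variance inequality for the CAT(0) space of filtrations studied in \cite{Cor18}, and we prove it directly.

\begin{lem}\label{lem: concavity}
Fix a shadow on $E$. Suppose that the law of $V$ is a finite convex combination of the laws of random subspaces $V^i$, with weights $p_i$. Then
\[
\Psi(V)-\sum_ip_i\Psi(V^i)\ge\frac12\Big(\sum_ip_i\|u_{V^i}\|_2^2-\Big\|\sum_ip_iu_{V^i}\Big\|_2^2\Big).
\]
\end{lem}
\begin{proof}
Write $U_t=W_t(V)$. Both $\E\dim V$ and $\Phi_V(t,U_t)$ are the averages of the corresponding quantities for the $V^i$. So the left-hand side equals $\sum_ip_i\Delta_i$, where
\[
\Delta_i=\int_0^1\big(\Phi_{V^i}(t)-\Phi_{V^i}(t,U_t)\big)\,dt.
\]
The function $w\mapsto\sum_ip_i\|u_{V^i}-w\|_2^2$ is minimal at $w=\sum_ip_iu_{V^i}$. It therefore suffices to prove that $\Delta_i\ge\frac12\|u_{V^i}-u_V\|_2^2$.

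Fix $i$ and write $W_r=W_r(V^i)$. Parts (2) and (3) of Lemma \ref{lem: HN} give
\begin{align*}
\Phi_{V^i}(t)-\Phi_{V^i}(t,U_t)&\ge\int_t^1\dim W_r\,dr+t\dim U_t-\int_0^1\dim(U_t\cap W_r)\,dr\\
&=\int_t^1\dim\frac{W_r}{U_t\cap W_r}\,dr+\int_0^t\dim\frac{U_t}{U_t\cap W_r}\,dr.
\end{align*}
For any $U$ and $W$ we have $m_{U\cap W}\le\min(m_U,m_W)$, and hence
\[
\dim\frac{W}{U\cap W}\ge\sum_{y\in B}\big(m_W(y)-m_U(y)\big)_+.
\]
For $y\in B$ put $f_y(r)=m_{W_r}(y)$ and $g_y(t)=m_{U_t}(y)$. We obtain $\Delta_i\ge\sum_yI_y$, where
\[
I_y=\iint_{0<t<r<1}\big(f_y(r)-g_y(t)\big)_+\,dr\,dt+\iint_{0<r<t<1}\big(g_y(t)-f_y(r)\big)_+\,dr\,dt.
\]

Fix $y$. The functions $f_y$ and $g_y$ are non-increasing, with values in $[0,1]$. For $\zeta\in(0,1)$, the sets $\{f_y>\zeta\}$ and $\{g_y>\zeta\}$ are therefore, up to endpoints, intervals $(0,\alpha_\zeta)$ and $(0,\beta_\zeta)$. Insert the identity $(p-q)_+=\int_0^1\mathbf 1_{\{q\le\zeta<p\}}\,d\zeta$ in both integrals. For fixed $\zeta$, the first contributes the area of $\{\beta_\zeta<t<r<\alpha_\zeta\}$, and the second the area of $\{\alpha_\zeta<r<t<\beta_\zeta\}$. Thus
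\[
I_y=\frac12\int_0^1(\alpha_\zeta-\beta_\zeta)^2\,d\zeta\ge\frac12\Big(\int_0^1(\alpha_\zeta-\beta_\zeta)\,d\zeta\Big)^2=\frac12\big(u_{V^i}(y)-u_V(y)\big)^2.
\]
Summing over $y$ finishes the proof.
\end{proof}

\subsection{The dimension of a random orbit}\label{subsec: orbit}
Let $G$ be a countable group that acts linearly on a countable $\Bbbk$-vector space $E$. Let $K\leqslant G$ be a subgroup with a homomorphism onto an infinite finitely generated group $B$, through which $K$ acts on $B$ by left translations. Let $\nu$ be a symmetric finitely supported probability measure on $K$ that projects to $\nu_B$ and has $\nu(e)\ge1/2$. One obtains such a measure by lifting the support of $\nu_B$ and symmetrizing. Suppose that we are given the following data.
\begin{enumerate}
\item[(D1)] A measure-preserving action of $G$ on a probability space $(\Xi,\lambda)$, and subspaces $R_\xi\subseteq E$ with $R_{g\xi}=gR_\xi$, such that $\{\xi\mid w\in R_\xi\}$ is measurable for each $w\in E$. We write $W_\xi$ for the image of $W\subseteq E$ in $E_\xi=E/R_\xi$.
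\item[(D2)] A shadow on each $E_\xi$, whose value at $W_\xi$ we denote by $m^\xi_W$. It is measurable in $\xi$, and $m^{s\xi}_{sW}(sy)=m^\xi_W(y)$ for $s\in K$ and $y\in B$.
\item[(D3)] A vector $v\in E$ and a finite set $F\subseteq B$ with $\sum_{y\in F}m^\xi_{\Bbbk v}(y)\ge1$ for almost every $\xi$.
\end{enumerate}
Note that the shadows are required to be equivariant only under the subgroup $K$.

\begin{prop}\label{prop: dimension}
Let $x_1,\dots,x_n\in G$ be arbitrary, let $s_1,\dots,s_n$ be independent with law $\nu$, and put $g_i=x_1s_1\cdots x_is_i$. Then
\[
\int_\Xi\E\dim\Span(g_1v,\dots,g_nv)_\xi\,d\lambda(\xi)\ge\frac{n}{6|F|^2\Gr_n(B)}.
\]
\end{prop}
\begin{proof}
For a random subspace $V$ of $E$ define
\[
\overline d(V)=\int_\Xi\E\dim V_\xi\,d\lambda(\xi),\qquad\overline\Psi(V)=\int_\Xi\Psi(V_\xi)\,d\lambda(\xi),\qquad\overline u_V(\xi,y)=u_{V_\xi}(y).
\]
The space $E$ has countably many finite-dimensional subspaces $W$, and each function $\xi\mapsto\dim W_\xi$ is measurable. It follows that the integrands above, and the function $\overline u_V$, are measurable. An element $g\in G$ induces an isomorphism $E_\xi\to E_{g\xi}$ and preserves $\lambda$, so
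\begin{equation}\label{eq: invariance}
\overline d(gV)=\overline d(V),\qquad\overline\Psi(gV)=\overline\Psi(V).
\end{equation}

The group $K$ acts unitarily on $L^2(\Xi\times B)$ by $(s\cdot u)(\xi,y)=u(s^{-1}\xi,s^{-1}y)$, and (D2) gives $\overline u_{sV}=s\cdot\overline u_V$. Define $Pu=\sum_s\nu(s)\,s\cdot u$. Since $\nu$ is symmetric and $\nu(e)\ge1/2$, the operator $P$ is self-adjoint and $0\le P\le I$.

Define random subspaces by downward induction:
\[
V_{n+1}=0,\qquad V_i^+=V_{i+1}+\Bbbk v,\qquad V_i=x_is_iV_i^+.
\]
Then $V_1=\Span(g_1v,\dots,g_nv)$, and we must bound $D\coloneqq\overline d(V_1)$ from below. Put $u_i=\overline u_{V_i^+}$, and let $f$ be the indicator function of $\Xi\times F$. By \eqref{eq: invariance} we have $\overline d(V_{i+1})\le\overline d(V_i^+)=\overline d(V_i)$. Lemma \ref{lem: profile} and (D3) therefore give
\begin{equation}\label{eq: two bounds}
\|u_i\|^2\le D,\qquad\langle u_i,f\rangle\ge1.
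\end{equation}

The element $s_i$ is independent of $V_i^+$. Hence the law of $s_iV_i^+$ is the convex combination of the laws of the $sV_i^+$, with weights $\nu(s)$. We apply Lemma \ref{lem: concavity} in each $E_\xi$ and integrate over $\xi$. Using \eqref{eq: invariance} and then \eqref{eq: Psi monotone}, we get
\begin{align*}
\overline\Psi(V_i)=\overline\Psi(s_iV_i^+)&\ge\overline\Psi(V_i^+)+\tfrac12\big(\|u_i\|^2-\|Pu_i\|^2\big)\\
&\ge\overline\Psi(V_{i+1})+\tfrac12\langle u_i,(I-P)u_i\rangle.
\end{align*}
Sum over $i$ and recall that $\overline\Psi(V_1)\le D$. We find an index $i$ such that $\langle u_i,(I-P)u_i\rangle\le2D/n$. Consider the positive invertible operator $S=(1+\frac1n)I-P$. By \eqref{eq: two bounds} and the Cauchy--Schwarz inequality,
\[
1\le\langle u_i,f\rangle^2\le\langle u_i,Su_i\rangle\langle f,S^{-1}f\rangle\le\frac{3D}{n}\langle f,S^{-1}f\rangle.
\]

It remains to bound the last factor. The sequence $q_j=\langle f,P^jf\rangle$ is non-increasing, since $0\le P\le I$. Moreover, $q_j=\sum_{y,z\in F}\nu_B^{*j}(zy^{-1})\le|F|^2\nu_B^{*j}(e)$, because $\nu_B^{*j}$ is positive definite. Splitting the next series into blocks of length $n$, and using $(1+\frac1n)^n\ge2$, we obtain
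\[
\langle f,S^{-1}f\rangle=\sum_{j\ge0}\Big(1+\frac1n\Big)^{-j-1}q_j\le\sum_{\ell\ge0}2^{-\ell}\sum_{j=0}^{n-1}q_j\le2|F|^2\Gr_n(B).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec: main}

The idea of the proof is as follows. Once the $s_i$ are fixed, the element \eqref{eq: Z} is a product of conjugates of $a$, each present with probability $1/2$, followed by a fixed element. These conjugates need not commute, and they may satisfy many relations in $G$. A series allows us to examine them one factor at a time, starting from the largest, and each factor that occurs contributes at least $\log 2$ to the entropy. For a fixed series there may be few such factors. However, for the invariant random series of Lemma \ref{lem: series} the elements $a_y$, $y\in\Z^3$, have distinct factors. Proposition \ref{prop: dimension} and the transience of $\Z^3$ then show that the expected number of factors is linear in $n$.

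\subsection{The proof}
We begin with the entropy estimate for a fixed series, in the notation of Subsection \ref{subsec: graded}. In the next two statements, $a$ is any non-trivial element of $G$.

\begin{lem}\label{lem: decoding}
Let $\xi$ be a series in $G$ and let $h_1,\dots,h_{n+1}\in G$. Put
\[
w_i=h_1a^{\eps_1}\cdots h_{i-1}a^{\eps_{i-1}}h_i,\qquad v_i=w_iaw_i^{-1}.
\]
Then $H(w_{n+1})\ge\log2\cdot\E\dim\Span([v_1]_\xi,\dots,[v_n]_\xi)$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\overline w_i$ and $\overline v_i$ be the values of $w_i$ and $v_i$ when all the $\eps_j$ vanish. Then
\begin{equation}\label{eq: conjugates}
w_i=c_i\overline w_i,\qquad v_i=c_i\overline v_ic_i^{-1},\qquad\text{where }c_i=\overline v_1^{\,\eps_1}\cdots\overline v_{i-1}^{\,\eps_{i-1}}.
\end{equation}
Let $g$ be a $\preceq$-largest element among $\overline v_1,\dots,\overline v_n$, and let $J$ be its factor. Let $I\ne\varnothing$ be the set of indices $i\le n$ for which $\overline v_i$ has factor $J$.

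All the $c_i$ lie in $G_{\preceq g}$. By \eqref{eq: leading term} and (S3), we have $[v_i]_\xi=[\overline v_i]_\xi\in E_J$ for $i\in I$, and $v_i\prec g$ for $i\notin I$. Therefore
\begin{equation}\label{eq: split}
\dim\Span([v_i]_\xi)_{i\le n}=r+\dim\Span([v_i]_\xi)_{i\notin I},
\end{equation}
where $r=\dim\Span([\overline v_i]_\xi)_{i\in I}$ is not random.

Let $\Sigma$ be the image of $w_{n+1}\overline w_{n+1}^{\,-1}$ in $J$. By \eqref{eq: conjugates}, it is the image of the ordered product $\prod_{i\in I}\overline v_i^{\,\eps_i}$. We claim that $H(\Sigma)\ge r\log2$. If $J$ is torsion-free abelian, this is \eqref{eq: rank}. Otherwise $r=1$. In this case fix $i\in I$ and condition on all the $\eps_j$ with $j\ne i$. Then $\Sigma$ determines $\eps_i$, because $\overline v_i$ is non-trivial in $J$. This proves the claim.

The variable $\Sigma$ is a function of $w_{n+1}$, and also a function of $(\eps_i)_{i\in I}$. Hence
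\[
H(w_{n+1})=H(\Sigma)+H(w_{n+1}\mid\Sigma)\ge r\log2+H\big(w_{n+1}\mid(\eps_i)_{i\in I}\big).
\]
For fixed $(\eps_i)_{i\in I}$, the element $w_{n+1}$ is a product of the same form with $n-|I|$ random exponents. The conjugates of $a$ associated with this product are the $v_i$ with $i\notin I$. We conclude by the induction hypothesis and \eqref{eq: split}.
\end{proof}

We can now give a criterion for boundary non-triviality.

\begin{prop}\label{prop: criterion}
Let $G$ be a countable group with a subgroup $B\cong\Z^3$, and let $\lambda$ be a $G$-invariant Borel probability measure on the set of series in $G$. Suppose that, for $\lambda$-almost every $\xi$, the vectors $[yay^{-1}]_\xi$, $y\in B$, are linearly independent. Then every non-degenerate probability measure of finite entropy on $G$ has a non-trivial Poisson boundary.
\end{prop}
\begin{proof}
We use the setting of Subsection \ref{subsec: orbit} with $K=B$ and $\nu=\nu_B$. The spaces $E$ and $R_\xi$ of Subsection \ref{subsec: graded} satisfy (D1).

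Let $\iota_\xi:\Q[B]\to E_\xi$ be the linear map that sends $y$ to $[yay^{-1}]_\xi$. It is injective on a $B$-invariant Borel set of full measure. On this set, $W\mapsto m^{\mathrm{st}}_{\iota_\xi^{-1}(W)}$ is a shadow on $E_\xi$, because $\iota_\xi^{-1}(W)/\iota_\xi^{-1}(W')$ embeds in $W/W'$ when $W'\subseteq W$. Outside this set we use the zero shadow. These shadows satisfy (D2), and (D3) holds with $v=\delta_a$ and $F=\{e\}$.

Let $Z$ be as in \eqref{eq: Z}. For each $\xi$, condition on $s_1,\dots,s_n$ and apply Lemma \ref{lem: decoding} with $h_i=x_is_i$ and $h_{n+1}=e$. Integrating over $\xi$ gives
\[
H(Z)\ge\log2\int\E\dim\Span(w_1\delta_a,\dots,w_n\delta_a)_\xi\,d\lambda(\xi),
\]
where the expectation is over both the $s_i$ and the $\eps_i$. To estimate the right-hand side, we condition on the $\eps_i$ instead. We have $w_i=x_1's_1\cdots x_i's_i$, where $x_1'=x_1$ and $x_i'=a^{\eps_{i-1}}x_i$ for $i\ge2$. Proposition \ref{prop: dimension} now yields
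\[
H(Z)\ge\frac{n\log2}{6\Gr_n(\Z^3)}.
\]
The denominator is bounded. By Lemma \ref{lem: interleaving}, $H(\mu^{*n})$ grows linearly for every non-degenerate $\mu$ of finite entropy, and Theorem \ref{thm: entropy criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The group $\Gamma$ is finitely generated and elementary amenable by Lemma \ref{lem: Gamma}. Let $G$ be as in the statement, so that \eqref{eq: star} holds by Lemma \ref{lem: star}. By Theorem \ref{thm: non-amenable} we may assume that $G$ is amenable. Lemma \ref{lem: series}(1) then gives a $G$-invariant probability measure on the series that satisfy (S4).

For each such series $\xi$, Lemma \ref{lem: distinct} shows that the elements $a_y=ya_0y^{-1}$, $y\in\Z^3$, have pairwise distinct factors. The vectors $[a_y]_\xi$ are thus non-zero and lie in distinct summands of $E_\xi$, so they are linearly independent. We conclude by applying Proposition \ref{prop: criterion} to the element $a_0$.
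\end{proof}

\section{Solvable groups and left-orderable groups}\label{sec: other}

In a solvable group no random series is needed, since we can apply Proposition \ref{prop: dimension} to a fixed abelian section.

\begin{proof}[Proof of Theorem \ref{thm: solvable}]
A non-trivial cyclic subgroup of $C$ maps onto $\Z/p\Z$ for some prime $p$. Hence there are a subgroup $K\leqslant G$ and a surjective homomorphism $\varphi:K\to\F_p[B]\rtimes B$. Put $K_0=\varphi^{-1}(\F_p[B])$.

We first locate the section. Choose normal subgroups $G\geqslant G_1\geqslant\dots\geqslant G_r=\{e\}$ of $G$, with $G/G_1$ finite and each $G_i/G_{i+1}$ abelian. Since $\F_p[B]$ is infinite, $\varphi(K_0\cap G_1)\ne0$. Let $i$ be the largest index with $\varphi(K_0\cap G_i)\ne0$. Let $M=G_i/G_{i+1}$, with the action of $G$ by conjugation, and let $M_0$ be the image of $K_0\cap G_i$ in $M$. Then $M_0$ is $K$-invariant, and $\varphi$ induces a non-zero $K$-equivariant homomorphism
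\[
\psi:M_0\to\F_p[B].
\]

If $\psi$ vanishes on the torsion of $M_0$, we replace $M$ by its quotient by its torsion subgroup, and $M_0$ by its image. Otherwise, $\psi$ is non-zero on some element whose order is a power of $p$. In this case write $M[p^j]=\{w\in M\mid p^jw=0\}$, and take the least $j\ge1$ with $\psi(M_0\cap M[p^j])\ne0$. We replace $M$ by $M[p^j]/M[p^{j-1}]$, and $M_0$ by the image of $M_0\cap M[p^j]$.

In both cases $\psi$ induces a non-zero $K$-equivariant homomorphism on the new $M_0$, which we still call $\psi$. Now $M=N/N'$ for normal subgroups $N'\leqslant N$ of $G$, and $M$ is either torsion-free or an $\F_p$-vector space. Take $\Bbbk=\Q$ or $\Bbbk=\F_p$ accordingly, so that $M$ embeds in $E=M\otimes\Bbbk$.

Next we construct a shadow on $E$. For a finite-dimensional subspace $W\subseteq E$ put $\rho(W)=\psi(W\cap M_0)$. If $W'\subseteq W$, then $\rho(W)/\rho(W')$ is a quotient of an additive subgroup of $W/W'$. This implies
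\[
\dim_{\F_p}\big(\rho(W)/\rho(W')\big)\le\dim_{\Bbbk}(W/W').
\]
Indeed, this is clear for $\Bbbk=\F_p$. For $\Bbbk=\Q$ it holds because any $d+1$ vectors of $\Q^d$ satisfy a linear relation whose coefficients are integers with no common divisor. Hence $m_W=m^{\mathrm{st}}_{\rho(W)}$ is a $K$-equivariant shadow. Choose $v\in M_0$ with $\psi(v)\ne0$, and put $F=\supp\psi(v)$. By Lemma \ref{lem: standard shadow}, conditions (D1)--(D3) hold with $\Xi$ a single point and $R_\xi=0$.

Let $a\in N$ be a lift of $v$, let $\nu$ be as in Subsection \ref{subsec: orbit}, and let $Z$ be as in \eqref{eq: Z}. With $g_i=x_1s_1\cdots x_is_i$ we have
\[
Z=(g_1ag_1^{-1})^{\eps_1}\cdots(g_nag_n^{-1})^{\eps_n}g_n.
\]
Given $s_1,\dots,s_n$, the element $Z$ therefore determines $\sum_i\eps_ig_iv\in E$. By \eqref{eq: rank} and Proposition \ref{prop: dimension},
\[
H(Z)\ge\frac{n\log2}{6|F|^2\Gr_n(B)}.
\]
We apply Lemma \ref{lem: interleaving}. Since $\Gr_n(B)=O(\sqrt n)$, the logarithmic term there is negligible, and we obtain the claimed bound for all large $n$. The measure $\mu$ is not a point mass, so decreasing $c$ gives the bound for all $n$. The last assertion follows from Theorems \ref{thm: entropy criterion} and \ref{thm: Varopoulos}.
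\end{proof}

For left-orderable groups we return to Proposition \ref{prop: criterion}. The conjugates of $a$ may now share a factor. We obtain their independence from the invariance of the measure, by a recurrence argument in the spirit of \cite{Mor06}.

\begin{proof}[Proof of Theorem \ref{thm: orderable}]
By Theorem \ref{thm: non-amenable} we may assume that $G$ is amenable. Morris \cite{Mor06} proved that every non-trivial finitely generated amenable left-orderable group maps onto $\Z$. Lemma \ref{lem: series}(2) thus gives a $G$-invariant probability measure $\lambda$ on the series with torsion-free abelian factors. Every such series satisfies $[g^2]_\xi=2[g]_\xi$ for $g\ne e$.

For $y\in\Z^3$, let $a_y$ and $\tau_y$ be the generators of the copy of $\BS$ at $y$. By Proposition \ref{prop: criterion}, it suffices to show that the vectors $[a_y]_\xi$ are almost surely linearly independent.

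Let $D\subseteq\Z^3$ be finite with $|D|\ge2$, and let $c\in(\Q\setminus\{0\})^D$. Denote by $X_{D,c}$ the Borel set of those $\xi$ for which the space of linear relations among $([a_z]_\xi)_{z\in D}$ is exactly the line $\Q c$. The vectors $[a_y]_\xi$ are non-zero. If they are linearly dependent, then a minimal dependent subfamily shows that $\xi$ belongs to one of the countably many sets $X_{D,c}$.

Fix $y\in D$. Conjugation by $\tau_y$ sends $a_y$ to $a_y^2$ and fixes $a_z$ for $z\ne y$. Hence $\tau_y^jX_{D,c}=X_{D,c^{(j)}}$, where $c^{(j)}$ is obtained from $c$ by multiplying the coordinate $c_y$ by $2^j$. Since $|D|\ge2$, the lines $\Q c^{(j)}$, $j\ge0$, are distinct. The sets $\tau_y^jX_{D,c}$ are therefore pairwise disjoint. They all have the same measure, so $\lambda(X_{D,c})=0$.
\end{proof}

\end{document}
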